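\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}\def\cZ{{\mathcal Z}}
\def\va{\mathbf{a}}\def\vp{\mathbf{p}}\def\vq{\mathbf{q}}\def\vy{\mathbf{y}}
\def\bq{\bar{\mathbf{q}}}\def\bw{\bar{w}}
\def\Tlife{T_{\mathrm{life}}}

\begin{document}

\begin{center}
{\bf Memory in Slow Energy Descent: Volterra Reduction without a Spectral Gap\\ and the Lifetime of Cahn-Hilliard Droplets.}
\end{center}
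\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract.}
Normal coercivity traps a gradient flow near a low-energy manifold, and a spectral gap reduces the trapped motion to an ordinary differential equation. Guckir Cakir and Promislow asked what happens when coercivity holds and the spectral reduction does not. We identify the leading order flow for a class of such systems. It is a finite dimensional Volterra equation whose kernel is computed from the semigroup of the gradient, and we prove the reduction with an error estimate. For the $H^{-s}$ gradient flows of the Ginzburg-Landau energy on the line, $\frac12<s<\frac32$, the width of a droplet obeys a fractional differential equation of order $1/(2s)$. For the Cahn-Hilliard equation, $s=1$, we treat all data with energy below that of four fronts by a fixed margin and with bounded, but not small, $L^1$ distance to a droplet of width $L$. These solutions were known to remain droplets for times of order $L^2$. We derive their law of motion, follow them through their collapse, and show that they live for a time of order $e^{2\kappa L}$, where $\kappa$ is the decay rate of the front. The prefactor is given by the blow-up time of an Abel equation from ignition theory.

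\section{Introduction}

Patterns in dissipative systems often form quickly and then change over very long times. The usual model is a gradient flow
$$u_t=-\cG\,\nabla J(u),$$
in which $J$ is an energy, $\nabla J$ is its variational derivative in a Hilbert space $X$, and the gradient $\cG$ is a non-negative self-adjoint operator on $X$. The patterns make up a finite dimensional manifold over which $J$ varies by a small amount $\delta$. Two approaches to the slow motion are available. The energy landscape (EL) approach of \cite{OR,BFK} uses the growth of $J$ away from the manifold to confine orbits to a neighborhood of thickness $O(\sqrt\delta)$. It is insensitive to the gradient, but it gives no equation of motion. Spectral approaches, such as \cite{CP,FH,BX} and the renormalization method of \cite{Prom}, require the normal modes to relax much faster than the pattern moves. In return they give an ordinary differential equation, obtained by projecting the flow onto the tangent plane.

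Guckir Cakir and Promislow \cite{GP} compared the two approaches, and gave conditions under which a change of gradient only reparameterizes the slow flow. They left open what the slow flow is when the EL approach applies and the spectral one does not. In particular they asked whether it can fail to be slaved to its tangential projection.

We show that it can, and we find the equation that replaces the projection. The mechanism is the following. A perturbation of norm $\sqrt\delta$ holds as much energy as the slow flow releases. If it is spread over a large region, then its amplitude is small, it evolves linearly, and it may relax no faster than the pattern moves. The pattern then exchanges mass with a linear medium that records its past. Theorem~\ref{t:main} shows that the pattern coordinates $\vq$ follow, in a slow time $\tau$, the equation
$$\frac{d}{d\tau}\int_0^\tau K(\tau-\tau')\bigl(\vq(\tau')-\vq(0)\bigr)\,d\tau'=-\nabla V(\vq)+F(\tau).$$
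Here $V$ is the reduced energy, $K$ is a completely monotone matrix determined by the semigroup of $\cG$, and $F$ carries the initial perturbation. The hypotheses contain no spectral gap, and $\cG^{-1}$ need not be bounded.

The elimination of a linear bath is a classical source of memory in statistical mechanics, \cite{Zw}. Conversely, time-fractional gradient flows can be written as ordinary gradient flows on a larger space, \cite{FKW}. A fractional time derivative was obtained as a singular limit of a grain boundary model in \cite{Giga}, and the effect of mass exchange with the far field on the fluctuations of a stochastic Cahn-Hilliard front was studied in \cite{BBB}. In our setting the bath is not given in advance. We extract it from the nonlinear flow with the EL estimates, and then compare the full and reduced flows by the contraction argument for semiconvex energies, \cite{Br}.

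Our application is to the Cahn-Hilliard equation $u_t=(-u_{xx}+W'(u))_{xx}$ and its $H^{-s}$ analogues. On intervals comparable in length to the front spacing, its slow motion was analyzed in \cite{ABF,BX}, where the fronts obey ordinary differential equations, and in \cite{SW} for large data. On the line the linearization has no spectral gap. Stability and relaxation of a single front are treated in \cite{BKT,OW,OSW} and recently in \cite{KS}. The next configuration is a droplet, or bump, made of two fronts a distance $L$ apart. The fronts attract, but they can approach each other only by sending mass into the far field. The work closest to ours is that of Biesenbach, Schubert and Westdickenberg \cite[Section 1.4]{BSW}. For data at bounded $L^1$ distance from a droplet, with energy below that of four fronts, they prove that the energy gap decays like $t^{-1/2}$ up to times of order $L^2$. They also quantify the decay to $u\equiv-1$ once the energy is a fixed amount below that of two fronts. To our knowledge, neither the law of motion between these two stages nor the sharp lifetime has been established.

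Theorem~\ref{t:large} gives both, for the same class of data. Let the front approach $1$ like $1-Ae^{-\kappa x}$. Suppose for simplicity that $\int(u_0+1)\,dx=2L$ and that the initial disturbance lies within distance $o(e^{\kappa L})$ of the droplet. In the time $\tau=\frac14(\kappa A)^4e^{-2\kappa L}t$ the width is $L-\theta(\tau)/\kappa+o(1)$, where
\begin{equation}\label{e:intro}
\theta(\tau)=\frac{2}{\sqrt\pi}\int_0^\tau\frac{e^{\theta(\tau')}}{\sqrt{\tau-\tau'}}\,d\tau' .
\end{equation}
Equations of this type describe the ignition of a solid, \cite{LW,RLO}. The solution blows up at a time $\tau_*$, which is a universal constant, and the droplet disappears at the time
$$\Tlife=\bigl(1+o(1)\bigr)\frac{4\tau_*}{(\kappa A)^4}\,e^{2\kappa L}.$$
The exponent is twice that of the Allen-Cahn flow of the same energy. For data near the manifold, Theorem~\ref{t:life} shows that the $H^{-s}$ flow has a law of order $1/(2s)$ and a lifetime proportional to $e^{2s\kappa L}$. The gradient thus determines the order of the reduced equation as well as its time scale. Theorem~\ref{t:drops} treats any number of widely spaced droplets, on the line or on a long circle, up to the first blow-up of the reduced flow.

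\section{Energy Landscapes and Memory Reduction for Quasi-Steady Flows}

We state the assumptions on the energy, then those which involve the gradient, and then prove the reduction.

\subsection{The Energy Landscape Framework}

Let $H\subset X\subset H'$ be densely nested real Hilbert spaces. We write $\|\cdot\|$ for the norm of $X$ and assume $\|v\|\le\|v\|_H$. The bracket $\ip{\cdot,\cdot}$ denotes the inner product of $X$ and the dualities that extend it. Let $\cG$ be a non-negative self-adjoint operator on $X$, and set $\cG_1:=\cG^{1/2}$. The domain $X_+$ of $\cG_1$ and its dual $X_-$ have the norms
$$\|v\|_+^2=\|v\|^2+\|\cG_1v\|^2,\qquad \|z\|_-^2=\ip{z,(1+\cG)^{-1}z}.$$
We absorb the slow time scale into $\cG$ and consider
\begin{equation}\label{e:flow}
u_\tau=-\cG\mu,\qquad \mu:=\nabla J(u).
\end{equation}
A solution on $[0,\tau_1]$ is a function $u\in C([0,\tau_1];H)$ with $\mu\in L^2(0,\tau_1;X_+)$ that satisfies \eqref{e:flow} in $X_-$, and for which $J(u(\tau))+\int_0^\tau\|\cG_1\mu\|^2=J(u(0))$.

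The manifold $\cM$ is the image of a smooth map $\Phi:\cP\subset\R^n\times\R^{n'}\to H$. We write $\vp=(\vq,\vy)$. The coordinates $\vy$ are passive and will not appear in the reduced flow. At $\Phi=\Phi(\vp)$ we have the residual $\cR:=\nabla J(\Phi)$, the second variation $\cL:=\nabla^2J(\Phi)$, and the tangent plane $\cT_\vp:=\mathrm{span}\{\partial_{p_i}\Phi\}$. Fix $C_0\geq1$ and two parameters $0<\sqrt\delta\le\eps\le1$. The following are assumed for all $\vp\in\cP$.

\vskip 0.1in
\noindent(\textbf{A0}) On the unit $H$-neighborhood of $\cM$ the energy is $C^4$, and its derivatives of orders two to four are bounded by $C_0$. Moreover $|\vq|\le C_0$ and $\|\partial_{p_i}\Phi\|_H\le C_0$.

\vskip 0.1in
\noindent(\textbf{A1}) The manifold is quasi-steady. The energy varies by at most $C_0\delta$ over $\cM$, and there is a function $V$ with $\|V\|_{C^2(\R^n)}\le C_0$ such that
$$|\nabla_\vq J(\Phi)-\delta\nabla V(\vq)|\le\eps\delta,\qquad \|\cR\|_{H'}+\|\cL\,\partial_{p_i}\Phi\|_{H'}\le\eps\sqrt\delta .$$

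\noindent(\textbf{A2}) The manifold is normally coercive: for all $v\in H$,
$$C_0^{-1}\|v\|_H^2\le\ip{\cL v,v}+C_0\sum_i\ip{v,\partial_{p_i}\Phi}^2 .$$

\subsection{The Memory Framework}

Let $\Pi$ be the spectral projection of $\cG$ for the interval $[0,\eps^{-2}]$. Fix $\alpha>0$ and $\sigma\in(0,1)$. Three hypotheses take the place of the spectral gap.

\vskip 0.1in
\noindent(\textbf{M1}) The slow modes of the gradient do not feel the pattern. The range of $\Pi$ lies in $H$, and every $v$ in it satisfies
$$\|v\|_H\le C_0\|v\|,\qquad \|(\cL-\alpha)v\|_{H'}\le\eps\|v\|,\qquad \bigl|\nabla^3J(\Phi)[\partial_{q_i}\Phi,v,v]\bigr|\le\eps\|v\|^2 .$$

\noindent(\textbf{M2}) The manifold is nearly flat in $X_-$. There are $\Phi_*,b_1,\dots,b_n\in X_-$, independent of $\vp$, such that with $B\vq:=\sum q_ib_i$,
$$\|\Phi(\vp)-\Phi_*-B\vq\|_-+\|\partial_{q_i}\Phi(\vp)-b_i\|_-\le\eps\sqrt\delta .$$

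\noindent(\textbf{M3}) The $b_i$ are separated from $X$. For all $\lambda\ge1$, $v\in X$ and $\va\in\R^n$,
$$\delta|\va|^2\le C_0\bigl(\lambda^{-\sigma}\|v\|^2+\lambda^{1-\sigma}\|v+B\va\|_-^2\bigr).$$

In Section~\ref{s:CH} the slow modes are long waves, $\alpha$ is the stiffness of the pure phases, and the $b_i$ are point masses. For $v\in X_+$ let $B^*v\in\R^n$ have the entries $\ip{b_i,v}$. The reduced flow is the \emph{memory system}
\begin{equation}\label{e:mem}
\partial_\tau(\bw+B\bq)=-\alpha\cG\bw,\qquad \alpha B^*\bw=\delta\nabla V(\bq).
\end{equation}

\begin{lem}\label{l:mem}
Assume (\textbf{M3}). For $\bq_0\in\R^n$ and $\bw_0\in X$, the system \eqref{e:mem} has a unique global solution with these initial values for which $\bq$ is continuous and $\bw\in L^2_{\rm loc}([0,\infty);X_+)$. The quantity
\begin{equation}\label{e:memE}
\frac\alpha2\|\bw(\tau)\|^2+\delta V(\bq(\tau))+\alpha^2\int_0^\tau\|\cG_1\bw\|^2
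\end{equation}
is constant, and $\bq$ satisfies the closed equation
\begin{equation}\label{e:volt}
\int_0^\tau K(\tau-\tau')\bigl(\bq(\tau')-\bq_0\bigr)d\tau'=\int_0^\tau\bigl(F-\nabla V(\bq)\bigr)d\tau',
\end{equation}
where $K(\tau):=\frac\alpha\delta B^*e^{-\alpha\tau\cG}B$ and $F(\tau):=\frac\alpha\delta B^*e^{-\alpha\tau\cG}\bw_0$.
\end{lem}

\begin{proof}
The space $\cZ:=\cG_1X\subset X_-$ is a Hilbert space under the norm $\|\cG_1g\|_\cZ:=\|g\|$, for $g\perp\ker\cG$. We have $\|z\|_-\le\|z\|_\cZ$, and $\ip{\cG v,z}_\cZ=\ip{z,v}$ for $v\in X_+$. Letting $\lambda\to\infty$ in (\textbf{M3}) shows that a decomposition $z=v+B\vq$ with $v\in X$ is unique. On the affine space $\bw_0+B\bq_0+\cZ$ define
$$\cF(v+B\vq):=\frac\alpha2\|v\|^2+\delta V(\vq),$$
and set $\cF=\infty$ at points with no such decomposition. Along a convergent sequence on which $\cF$ is bounded, $v$ is bounded, and so is $\vq$ by (\textbf{M3}). Hence $\cF$ is lower semicontinuous. Its second derivative in a direction $v+B\va\in\cZ$ is at least $\alpha\|v\|^2-C\delta|\va|^2$, which is at least $-C\|v+B\va\|_\cZ^2$ by (\textbf{M3}) with $\lambda$ large. So $\cF$ is convex up to a multiple of the squared norm. For such a functional, each point of finite energy starts an $H^1_{\rm loc}$ curve with $-z_\tau\in\partial\cF(z)$ almost everywhere, along which $\cF(z)+\int_0^\tau\|z_\tau\|_\cZ^2$ is constant, \cite[Chapter III]{Br}. Write this curve as $z=\bw+B\bq$. Since $\bw$ is bounded and $z$ is continuous, (\textbf{M3}) shows that $\bq$ is continuous.

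For almost every $\tau$ and all $v+B\va\in\cZ$ we have
$$\alpha\ip{\bw,v}+\delta\nabla V(\bq)\cdot\va=-\ip{z_\tau,v+B\va}_\cZ .$$
Take $\va=0$ and $v=\cG_1g$ with $g\in X_+$. As $\cG_1$ is self-adjoint, we find $\bw\in X_+$ and $z_\tau=-\alpha\cG\bw$. Next take $v=-(1+\cG)^{-1}B\va$, for which $v+B\va=-\cG v\in\cZ$. The right-hand side equals $\alpha\ip{v+B\va,\bw}$, which gives the second equation of \eqref{e:mem}. Uniqueness is the estimate of Step 3 in the proof of Theorem~\ref{t:main}, applied to two solutions of \eqref{e:mem}, for which the terms containing $\eps$ are absent.

Finally, $Y:=\int_0^\tau\bw$ solves $Y_\tau+\alpha\cG Y=\bw_0-B(\bq-\bq_0)$, and $\alpha B^*Y=\delta\int_0^\tau\nabla V(\bq)$. Since $b_i\in X_-$, the spectral theorem shows that $K$ and $F$ are locally integrable. Applying $B^*e^{-r\cG}$ to Duhamel's formula for $Y$ and letting $r\downarrow0$ gives \eqref{e:volt}.
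\end{proof}

\subsection{Memory Reduction of Slow Flows}

We compare a solution $u=\Phi(\vp)+w$ of \eqref{e:flow} with a solution of \eqref{e:mem} through
$$\Delta_-:=\delta^{-1}\|w-\bw+B(\vq-\bq)\|_-^2,\qquad \Delta_X:=\delta^{-1}\|w-\bw\|^2 .$$

\begin{thm}\label{t:main}
Assume (\textbf{A0})-(\textbf{A2}) and (\textbf{M1})-(\textbf{M3}), and fix $\bar\tau>0$. There are $\eta,C>0$, depending only on $C_0,\alpha,\sigma,n,n'$ and $\bar\tau$, with the following property. Let $u=\Phi(\vp)+w$ solve \eqref{e:flow} on $[0,\tau_1]\subset[0,\bar\tau]$, with $\vp\in C([0,\tau_1];\cP)$ and $w\perp\cT_\vp$. Let $(\bq,\bw)$ solve \eqref{e:mem}, with $|\bq|\le C_0$ on $[0,\tau_1]$. If
$$\|w(0)\|_H^2+\|\bw(0)\|^2\le M\delta,\qquad 1\le M\le\eta/\delta,$$
then for $\tau\in[0,\tau_1]$
\begin{align}
\|w\|_H^2+\|\bw\|^2+\int_0^\tau\bigl(\|\cG_1\mu\|^2+\|\cG_1\bw\|^2\bigr)&\le CM\delta,\label{e:trap}\\
\Delta_-(\tau)+\int_0^\tau\Delta_X&\le C\bigl(\Delta_-(0)+\eps M^2\bigr),\label{e:stab}\\
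|\vq-\bq|^2&\le C\bigl(\Delta_-+\Delta_-^\sigma\Delta_X^{1-\sigma}\bigr).\label{e:qerr}
\end{align}
In particular, if $(\bq,\bw)$ and $(\vq,w)$ agree at $\tau=0$, then $|\vq-\bq|\le CM\eps^{\sigma/2}$.
\end{thm}

\begin{remark}
When it is finite, $\delta\int_0^\infty K\,d\tau=B^*\cG^{-1}B$ is the Gram matrix of the $b_i$ in the metric of the flow. Replacing $K$ by a point mass of the same weight and dropping $F$ turns \eqref{e:volt} into the projection onto the tangent plane. The theorem keeps both terms, and it applies throughout the $O(\sqrt\delta)$ neighborhood provided by the EL approach.
\end{remark}

\begin{proof}
\emph{Step 1: trapping.} This is the argument of \cite{BFK}. While $\|w\|_H$ is below a small constant, Taylor's formula and (\textbf{A0})-(\textbf{A2}) give
$$c\|w\|_H^2-C\delta\le J(u)-J(\Phi)\le C\|w\|_H^2+C\delta .$$
With the energy identity and the bound on the variation of $J$ over $\cM$, this gives $\|w\|_H^2+\int_0^\tau\|\cG_1\mu\|^2\le CM\delta$. For small $\eta$ the estimate persists on $[0,\tau_1]$ by continuity. The terms in $\bw$ are bounded by \eqref{e:memE}. This proves \eqref{e:trap}. Set
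$$S:=M\sqrt\delta+\|\cG_1\mu\|+\|\cG_1\bw\|,\qquad\text{so that}\qquad\int_0^{\tau_1}S^2\le CM^2\delta .$$

\emph{Step 2: two relations at fixed time.} We claim that for almost every $\tau$
\begin{equation}\label{e:const}
\|\mu\|_+\le CS,\qquad\|\mu-\alpha w\|\le C\eps S,\qquad|B^*\mu-\delta\nabla V(\vq)|\le C\eps S^2 .
\end{equation}
Expand $\mu=\cR+\cL w+\cN$, where $\|\cN\|_{H'}\le C\|w\|_H^2\le C\eps S$, and let $v:=\alpha^{-1}\Pi\mu$. By the spectral theorem $\|\mu-\alpha v\|\le\eps\|\cG_1\mu\|$. By (\textbf{M1}), $\alpha\|v\|^2=\ip{\mu,v}\le C_0\|\mu\|_{H'}\|v\|$, and hence $\|v\|_H\le C\sqrt{M\delta}$. The first claim follows.

Next we have the identities
\begin{align*}
\cL(w-v)&=(\mu-\alpha v)-\cR-\cN-(\cL-\alpha)v,\\
\alpha\ip{w-v,\partial_{p_i}\Phi}&=\ip{(\cL-\alpha)v,\partial_{p_i}\Phi}-\ip{\cL\partial_{p_i}\Phi,v}.
\end{align*}
By (\textbf{A1}) and (\textbf{M1}) both right-hand sides are $O(\eps S)$, the first in $H'$. Then (\textbf{A2}) yields $\|w-v\|_H\le C\eps S$, which gives the second claim.

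For the third we expand to one more order,
$$\ip{\mu,\partial_{q_i}\Phi}=\partial_{q_i}J(\Phi)+\ip{\cL\partial_{q_i}\Phi,w}+\tfrac12\nabla^3J(\Phi)[\partial_{q_i}\Phi,w,w]+O(\|w\|_H^3).$$
The second and fourth terms are $O(\eps S^2)$. Step 1 alone would allow the third term to be as large as the first. However it is half of
$$\nabla^3J(\Phi)[\partial_{q_i}\Phi,v,v]+\nabla^3J(\Phi)[\partial_{q_i}\Phi,w-v,w+v],$$
which is $O(\eps S^2)$ by (\textbf{M1}) and the bound on $w-v$. Finally (\textbf{M2}) gives $|\ip{b_i-\partial_{q_i}\Phi,\mu}|\le\eps\sqrt\delta\|\mu\|_+$, and (\textbf{A1}) completes the proof of \eqref{e:const}.

\emph{Step 3: contraction.} Put $\va:=\vq-\bq$, $\hat\mu:=\mu-\alpha\bw$, and $z:=u-\Phi_*-\bw-B\bq$. Then $\|\hat\mu\|_+\le CS$. By (\textbf{M2}) and \eqref{e:const},
$$z_\tau=-\cG\hat\mu,\qquad z=\alpha^{-1}\hat\mu+B\va+r,\qquad\|r\|_-\le C\eps S .$$
Since $\va$ is bounded, \eqref{e:mem} and \eqref{e:const} give $|\ip{B\va,\hat\mu}|\le C\delta|\va|^2+C\eps S^2$. Therefore
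$$\frac12\frac{d}{d\tau}\|z\|_-^2=-\ip{z,\hat\mu}+\ip{(1+\cG)^{-1}z,\hat\mu}\le-\alpha^{-1}\|\hat\mu\|^2+C\delta|\va|^2+C\eps S^2+\|z\|_-\|\hat\mu\| .$$
By (\textbf{M3}), $\delta|\va|^2\le C\lambda^{-\sigma}\|\hat\mu\|^2+C\lambda^{1-\sigma}\|z-r\|_-^2$. Fixing $\lambda$ large we obtain
$$\frac{d}{d\tau}\|z\|_-^2+\alpha^{-1}\|\hat\mu\|^2\le C\|z\|_-^2+C\eps S^2 .$$
Now $z$ differs from $w-\bw+B\va$ by at most $\eps\sqrt\delta$ in $X_-$, and $\hat\mu$ differs from $\alpha(w-\bw)$ by $O(\eps S)$ in $X$. Gronwall's inequality gives \eqref{e:stab}. The bound \eqref{e:qerr} is (\textbf{M3}) with $v=w-\bw$, optimized over $\lambda\geq1$.
\end{proof}

\section{Droplet Dynamics and Evaporation in Cahn-Hilliard Gradient Flows}
\label{s:CH}

Let $\Omega$ be the line or a circle, and fix $s\in(\frac12,\frac32)$. We consider
\begin{equation}\label{e:CH}
J(u)=\int_\Omega\tfrac12u_x^2+W(u)\,dx,\qquad u_t=-(-\partial_x^2)^s\mu,\qquad\mu=-u_{xx}+W'(u).
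\end{equation}
The potential $W\geq0$ is smooth and even, vanishes exactly at $\pm1$, and satisfies $\liminf_{|u|\to\infty}W>0$. We assume $\alpha:=W''(\pm1)>0$, and set
$$\kappa:=\sqrt\alpha,\qquad\sigma:=\frac1{2s},\qquad D:=\|(-\partial_x^2)^{s/2}\mu\|^2 .$$
We take $X=L^2(\Omega)$ and $H=H^1(\Omega)$, and apply Section 2 to $u+1$.

The equation is semilinear parabolic of order $2s+2$. For $u_0+1\in H^1$ it has a unique solution with $u+1$ continuous in $H^1$, and smooth with values in every $H^k$ for $t>0$. It satisfies $\frac{d}{dt}J=-D$. The energy controls $\|u\|_\infty$, through $\int\sqrt{2W(u)}\,|u_x|\le J$ on the line and with the conserved mean on the circle. Hence the solution is global.

\subsection{Construction of the $n$-droplet Quasi-steady Manifold}

Let $\phi$ be the odd increasing solution of $\phi''=W'(\phi)$ joining $-1$ to $1$, and let $J_*$ be its energy. For some $A>0$,
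$$1-\phi(x)=Ae^{-\kappa x}+O(e^{-2\kappa x})\qquad\text{as }x\to\infty .$$
For $W=\frac14(1-u^2)^2$ we have $\kappa=\sqrt2$ and $A=2$. The ansatz with widths $\ell_j$ and centers $y_j$ is
\begin{equation}\label{e:ansatz}
\Phi:=-1+\sum_{j=1}^n\Bigl(\phi\bigl(x-y_j+\tfrac12\ell_j\bigr)-\phi\bigl(x-y_j-\tfrac12\ell_j\bigr)\Bigr).
\end{equation}
The droplets are disjoint, and on the circle the sum includes their periodic images. Given a large reference width $L$, we define the coordinates $\vp=(\vq,\vy)$, the small parameter, and the slow variables by
\begin{equation}\label{e:scales}
q_j:=\kappa(L-\ell_j),\qquad\delta:=\tfrac12\kappa A^2e^{-\kappa L},\qquad\xi:=\delta x,\qquad\tau:=\alpha\delta^{2s}t .
\end{equation}
The following facts are standard, compare \cite{CP}. We prove them in the Appendix.

\begin{lem}\label{l:ansatz}
There are $\ell_0,\eta_0,C>0$, depending only on $W$ and $n$, such that the following hold when all fronts are at least $\ell_0$ apart.

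(i) The coercivity (\textbf{A2}) holds with $C_0=C$.

(ii) If $\|u-\Phi(\vp')\|_\infty\le\eta_0$, then there is a locally unique $\vp$, smooth in $u$, with $w:=u-\Phi(\vp)\perp\cT_\vp$ and $|\vp-\vp'|\le C\|u-\Phi(\vp')\|_\infty$. Along a solution of \eqref{e:CH}, $|d\vp/dt|\le CD^{1/2}$ while $\|w\|_\infty\le\eta_0$.

(iii) For one droplet of width $\ell$ on the line, set $\rho:=e^{-\kappa\ell}$ and $E(\ell):=J(\Phi)$. Then $\|\cR\|_\infty\le C\rho$, the $L^1$ and $L^2$ norms of $\cR$ and $\cL\partial_{p_i}\Phi$ are at most $\rho^{3/4}$, and
$$E'(\ell)=2\alpha A^2\rho+O(\rho^{3/2}),\qquad E(\ell)=2J_*-2\kappa A^2\rho+O(\rho^{3/2}).$$
\end{lem}

\subsection{Droplet Dynamics for the $H^{-s}$ Gradient Flow}

Let $\Omega_0$ be the line or a fixed circle, and let $\Omega=\delta^{-1}\Omega_0$. Fix distinct points $\xi_1,\dots,\xi_n\in\Omega_0$, a vector $\theta^0\in\R^n$, and $m_0\in L^2(\Omega_0)$. We denote by $\mathrm{Dir}_x$ the unit point mass at $x$, and by $k(\tau,\xi)$ the kernel of $\exp(-\tau(-\partial_\xi^2)^s)$ on $\Omega_0$. In the time $\tau$ the flow \eqref{e:CH} has the form \eqref{e:flow}, and we choose
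\begin{equation}\label{e:choices}
\cG=\alpha^{-1}(-\partial_\xi^2)^s,\qquad V(\vq)=-4\sum_je^{q_j},\qquad b_j=-\frac2\kappa\,\mathrm{Dir}_{\xi_j/\delta},\qquad\Phi_*=2L\sum_j\mathrm{Dir}_{\xi_j/\delta}.
\end{equation}
With $\bq=\theta$ and $\bw=\frac{2\delta}\kappa m(\tau,\delta x)$, the memory system becomes independent of $L$:
\begin{equation}\label{e:limit}
\partial_\tau\Bigl(m-\sum_j\theta_j\mathrm{Dir}_{\xi_j}\Bigr)=-(-\partial_\xi^2)^sm,\qquad m(\tau,\xi_j)=e^{\theta_j(\tau)} .
\end{equation}
Hypothesis (\textbf{M3}) is checked below. Applying Lemma~\ref{l:mem} with $V$ cut off outside larger and larger balls, we obtain a solution with data $(\theta^0,m_0)$ on a maximal interval $[0,\tau_*)$. The Volterra equation \eqref{e:volt} reads
\begin{equation}\label{e:voltn}
\sum_j\int_0^\tau k(\tau-\tau',\xi_i-\xi_j)\bigl(\theta_j(\tau')-\theta_j^0\bigr)d\tau'=\int_0^\tau\Bigl(e^{\theta_i(\tau')}-\bigl(k(\tau',\cdot)*m_0\bigr)(\xi_i)\Bigr)d\tau' .
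\end{equation}

\begin{thm}\label{t:drops}
Fix $M\ge1$ and $\tau_1<\tau_*$, and let $\gamma:=\frac12(s-\frac12)(\frac32-s)$. Let $u_0=\Phi(\vp^0)+w_0$, where $\vq^0=\theta^0$, $y^0_j=\xi_j/\delta$, and $\|w_0\|_{H^1}^2\le M\delta$. If $L$ is sufficiently large and
$$\omega:=\Bigl\|\frac{\kappa}{2\delta}w_0(\cdot/\delta)-m_0\Bigr\|_{H^{-s}(\Omega_0)}$$
is sufficiently small, then for $\tau\in[0,\tau_1]$ the solution of \eqref{e:CH} has the form $u=\Phi(\vp)+w$ with $w\perp\cT_\vp$ and
$$\|w\|_{H^1}^2\le C\delta,\qquad|\delta y_j-\xi_j|\le C\delta^{\frac32-s},\qquad\bigl|\kappa(L-\ell_j)-\theta_j(\tau)\bigr|\le C(\omega^2+\delta^\gamma)^{\sigma/2}.$$
The constant $C$ is independent of $L$ and $w_0$.
\end{thm}

\begin{remark}
This answers the question of \cite{GP}. Take one droplet on the circle. The kernel of $\cG$ consists of the constants, and its inverse on their complement is bounded uniformly in $\delta$, as is required there. If $m_0=0$, the right-hand side of \eqref{e:voltn} is asymptotic to $e^{\theta^0}\tau$ as $\tau\to0$, while the left-hand side would be $o(\tau)$ if $\theta$ were Lipschitz. So the limiting orbit solves no ordinary differential equation with a locally bounded vector field. If instead $m_0$ is smooth with mean zero and $m_0(\xi_1)>e^{\theta^0}$, the right-hand side is negative for small $\tau$. Since $k(\tau,0)>0$, $\theta$ falls below $\theta^0$, and the droplet climbs the reduced energy. No gradient flow of $V$ does this, in any metric.
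\end{remark}

\begin{proof}
Let $\eps:=\delta^\gamma$, and note that $\gamma\le\frac18$. For any fixed $Q$ we verify the hypotheses of Theorem~\ref{t:main}, for large $L$, on
\begin{equation}\label{e:P}
\cP:=\bigl\{|\vq|\le Q,\ |y_j-\xi_j/\delta|\le L\delta^{\frac12-s}\bigr\},
\end{equation}
with $V$ cut off outside $|\vq|\le Q+1$.

Hypothesis (\textbf{A0}) follows from $H^1\subset L^\infty$, and (\textbf{A2}) is Lemma~\ref{l:ansatz}(i). Distinct droplets and their images are at least $c/\delta$ apart, so their interactions are $O(e^{-c/\delta})$. Lemma~\ref{l:ansatz}(iii) then gives $\partial_{q_j}J(\Phi)=-4\delta e^{q_j}+O(\delta^{3/2})$ and residuals of size $O(\delta^{3/4})$. This is (\textbf{A1}).

For (\textbf{M1}), a function $v$ in the range of $\Pi$ has frequencies at most $C\delta^{1-\gamma/s}\le\sqrt\delta$. Hence $\|v_x\|\le\sqrt\delta\|v\|$ and $\|v\|_\infty\le C\delta^{1/4}\|v\|$. It follows that
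$$\|(\cL-\alpha)v\|_{H^{-1}}\le\|v_x\|+\|W''(\Phi)-\alpha\|\,\|v\|_\infty\le C\delta^{1/4}\|v\|,\qquad\Bigl|\int W'''(\Phi)\,\partial_{q_j}\Phi\,v^2\Bigr|\le C\delta^{1/2}\|v\|^2 .$$

For (\textbf{M2}), the norm $\sqrt\delta\|v\|_+$ is equivalent to the $H^s$ norm of $v$ in the variable $\xi$. The embedding $H^s\subset C^{s-1/2}$ gives
\begin{equation}\label{e:holder}
|v(x)-v(x')|\le C\sqrt\delta\,\bigl(\delta|x-x'|\bigr)^{s-\frac12}\|v\|_+ .
\end{equation}
The $j$th term of the sum \eqref{e:ansatz} is positive with mass $2\ell_j=2L-2q_j/\kappa$, and $\partial_{q_j}\Phi$ is negative with mass $-2/\kappa$. Apart from exponential tails, both lie within $2L\delta^{1/2-s}$ of $\xi_j/\delta$. By \eqref{e:holder}, replacing them by point masses costs at most $CL^2\delta^{1/2+2\gamma}\le\eps\sqrt\delta$ in $X_-$.

For (\textbf{M3}), let $\zeta_j(x):=\zeta(\lambda^\sigma(\delta x-\xi_j))$, where $\zeta$ is a fixed smooth function with small support and $\zeta(0)=1$. Then $\|\zeta_j\|^2\le C\lambda^{-\sigma}/\delta$ and $\|\zeta_j\|_+^2\le C\lambda^{1-\sigma}/\delta$. The claim follows from $\frac2\kappa a_j=\ip{v,\zeta_j}-\ip{v+B\va,\zeta_j}$.

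Now take $Q=1+\max_{[0,\tau_1]}|\theta|$. Lemma~\ref{l:ansatz}(ii) decomposes $u_0$ with $|\vp(0)-\vp^0|\le C\sqrt\delta$, so $\|w(0)\|_{H^1}^2\le C\delta$. By duality,
\begin{equation}\label{e:dual}
\|\delta g(\delta\,\cdot)\|_-\le C\sqrt\delta\,\|g\|_{H^{-s}(\Omega_0)} ,
\end{equation}
and with (\textbf{M2}) this gives $\Delta_-(0)\le C(\omega^2+\eps^2)$. While $\vp\in\cP$, Theorem~\ref{t:main} gives the stated bounds on $w$ and $\ell_j$, and also $\int D\,dt\le C\delta$. By Lemma~\ref{l:ansatz}(ii) the centers move by at most $C(t\int D\,dt)^{1/2}\le C\delta^{1/2-s}$. Hence the decomposition persists, and $\vp$ does not reach $\partial\cP$ before $\tau_1$.
\end{proof}

\subsection{Evaporation of a Single Droplet}

From now on $\Omega=\R$, $n=1$, and $\xi_1=\theta^0=0$. Here $k(\tau,0)=\pi^{-1}\Gamma(1+\sigma)\tau^{-\sigma}$. Its convolution in time with $c_\sigma\tau^{\sigma-1}$ is identically one, where $c_\sigma:=\sin(\pi\sigma)/\Gamma(1+\sigma)$. Convolving \eqref{e:voltn} with this function and differentiating, we obtain the Abel equation
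\begin{equation}\label{e:abel}
\theta(\tau)=-f(\tau)+c_\sigma\int_0^\tau(\tau-\tau')^{\sigma-1}e^{\theta(\tau')}\,d\tau' .
\end{equation}
The forcing $f$ is the convolution in time of $c_\sigma\tau^{\sigma-1}$ with $\int k(\tau,\xi)m_0(\xi)\,d\xi$. Since $|k(\tau,\xi)|\le k(\tau,0)$, we have $|f|\le\|m_0\|_{L^1}$. For $s=1$ the Laplace transform gives
\begin{equation}\label{e:erfc}
f(\tau)=\int_\R\mathrm{erfc}\Bigl(\frac{|\xi|}{2\sqrt\tau}\Bigr)m_0(\xi)\,d\xi .
\end{equation}
When $f=0$, equation \eqref{e:abel} says that the Caputo derivative of $\theta$ of order $\sigma$ equals $\sigma^{-1}\sin(\pi\sigma)e^\theta$. Blow-up for such equations is well known, \cite{RLO}. We need it in the following form.

\begin{lem}\label{l:abel}
For bounded measurable $f$, equation \eqref{e:abel} has a unique locally bounded solution on a maximal interval $[0,\tau_*)$. It satisfies $\theta\ge-\|f\|_\infty$ and
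\begin{equation}\label{e:blow}
\sigma e^{-1-\|f\|_\infty}\le c_\sigma\tau_*^\sigma\le e^{\|f\|_\infty},\qquad\int_0^{\tau_*}e^{(1+2s)\theta}\,d\tau=\infty .
\end{equation}
If $f_j\to f$ boundedly and almost everywhere, then $\theta_j+f_j\to\theta+f$ uniformly on compact subsets of $[0,\tau_*)$.
\end{lem}

\begin{proof}
The function $\vartheta:=\theta+f\ge0$ is the convolution of $c_\sigma\tau^{\sigma-1}$ with $e^{-f}e^\vartheta$. By the contraction principle it exists, is unique, and continues as long as it is bounded. It cannot reach $1$ while $e^{1+\|f\|_\infty}c_\sigma\tau^\sigma<\sigma$, which gives the lower bound on $\tau_*$. For $\tau\le\tau_1<\tau_*$ we have $\vartheta\ge Y:=a\int_0^\tau e^\vartheta$, where $a:=c_\sigma e^{-\|f\|_\infty}\tau_1^{\sigma-1}$. Then $Y'\ge ae^Y$, which forces $a\tau_1<1$ and gives the upper bound.

The exponent conjugate to $1+2s$ is $1+\sigma$, and $\tau^{\sigma-1}$ is locally in $L^{1+\sigma}$. If the integral in \eqref{e:blow} were finite, H\"older's inequality would bound $\vartheta$ on $[0,\tau_*)$, which is impossible. H\"older's inequality also shows that the convolution of $\tau^{\sigma-1}$ with $|f_j-f|$ tends to zero locally uniformly. The last claim then follows from Gronwall's inequality for weakly singular kernels.
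\end{proof}

To pass the blow-up we need estimates that hold for all large widths. Let $\cE:=J(u)-2J_*$ and $\cE_+:=\max\{\cE,0\}$. Let $\cU$ be the set of $u=\Phi(\vp)+w$ with $\ell\ge\ell_0$, $w\in H^1$, $w\perp\cT_\vp$, and $\|w\|_\infty\le\eta_0$. The next lemma is proved in the Appendix. Estimates of this kind are central in \cite{OR,OW,SW,BSW}.

\begin{lem}\label{l:tube}
Let $u+1\in H^4(\R)$. If $\ell_0$ is large and $\eta_0$ is small, then the following hold.

(i) We have $\|\mu\|_\infty^2\le C\bigl(\|\mu\|_{H^{-1}}^{2-2\sigma}D^\sigma+D\bigr)$. If $J(u)\le4J_*$, then $\|\mu\|_{H^{-1}}\le C$.

(ii) If $u\in\cU$, then
\begin{gather}
c\|w\|_{H^1}^2-C\rho\le\cE\le C\|w\|_{H^1}^2,\label{e:T1}\\
\ip{\mu,w}\ge c\|w\|_{H^1}^2-C\rho^{3/2},\qquad\|\mu\|_{H^{-1}}\le C\bigl(\|w\|_{H^1}+\rho^{3/4}\bigr),\label{e:T2}\\
|\ip{\mu,\partial_{p_i}\Phi}-\partial_{p_i}E|\le C\bigl(\rho^{3/2}+\|w\|_\infty^2\bigr),\qquad\rho+\|w\|_\infty\le C\|\mu\|_\infty,\label{e:T3}\\
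D\ge c\,\rho^{4s}(\cE_++\rho)^{1-2s}.\label{e:T4}
\end{gather}

(iii) For all $\beta,\eta>0$ there is $d_0>0$ such that if $J(u)\le4J_*-\beta$ and $D\le d_0$, then $u\in\cU$ or $\|u+1\|_\infty\le\eta$.
\end{lem}

We define the lifetime of the droplet by
$$\Tlife:=\sup\{t\ \bigl|\ u(x,t)\ge0\text{ for some }x\}.$$

\begin{lem}\label{l:collapse}
If a solution of \eqref{e:CH} on the line has $\cE(t_1)<0$, then $\Tlife\le t_1+C|\cE(t_1)|^{-2s}$, and $\|u+1\|_\infty\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Fix $\eta<\frac14$ such that $W''\ge0$ within $2\eta$ of $-1$, and take $d_0$ from Lemma~\ref{l:tube}(iii) with $\beta=2J_*$. Let $t>t_1$, so that $-2J_*\le\cE<0$. If $u\in\cU$, then \eqref{e:T4} and \eqref{e:T1} give $D\ge c\rho^{1+2s}\ge c|\cE|^{1+2s}$. The bound $D\ge c|\cE|^{1+2s}$ is trivial if $D>d_0$. Since $\frac d{dt}|\cE|=D$ and $\cE$ is bounded, this bound cannot hold for longer than $C|\cE(t_1)|^{-2s}$. So within that time there is an instant at which $D\le d_0$ and $\|u+1\|_\infty\le\eta$.

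Afterwards, as long as $\|u+1\|_\infty\le2\eta$, we have $u\notin\cU$ and
$$\frac{dD}{dt}=-2\int u_{xt}^2+W''(u)u_t^2\,dx\le0 .$$
Hence $D\le d_0$, and Lemma~\ref{l:tube}(iii) restores the bound $\|u+1\|_\infty\le\eta$. By continuity it holds for all later times. As $D$ is then monotone and integrable, it tends to zero, and Lemma~\ref{l:tube}(iii) gives the convergence.
\end{proof}

\begin{thm}\label{t:life}
Consider one droplet on the line as in Theorem~\ref{t:drops}, with $m_0\in L^1\cap L^2$ and with $\omega\to0$ as $L\to\infty$. Let $\tau_*$ be the blow-up time of \eqref{e:abel}. Then
$$\lim_{L\to\infty}\alpha\delta^{2s}\,\Tlife=\tau_* ,$$
and for large $L$ the solution converges uniformly to $-1$ as $t\to\infty$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:drops} the droplet is present at every slow time $\tau_1<\tau_*$ once $L$ is large. This gives the lower bound. At the slow time $\tau_*/2$ we have $\cE\le M_1\delta$, with $M_1$ independent of $L$. On $[\tau_*/2,\tau_1]$ we have $u\in\cU$, and $q\to\theta\ge-\|f\|_\infty$ uniformly. So $\cE_+\le C\rho$ there, and \eqref{e:T4} gives $D\ge c\,\delta^{1+2s}e^{(1+2s)\theta}$ for large $L$, with $c$ independent of $\tau_1$. Hence at the slow time $\tau_1$,
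$$\cE\le\delta\Bigl(M_1-c\int_{\tau_*/2}^{\tau_1}e^{(1+2s)\theta}\,d\tau\Bigr).$$
Given $N>0$, by \eqref{e:blow} we may choose $\tau_1$ so that the right-hand side is at most $-N\delta$. Lemma~\ref{l:collapse} then gives $\limsup\alpha\delta^{2s}\Tlife\le\tau_*+CN^{-2s}$, and $N$ is arbitrary.
\end{proof}

\subsection{Large Initial Data for the $H^{-1}$ Gradient Flow}

Let $s=1$. Let $\chi_L$ equal $1$ on $[-L/2,L/2]$ and $-1$ elsewhere. For fixed $\beta,M_0>0$ we consider, as in \cite{BSW}, data with
\begin{equation}\label{e:data}
u_0+1\in H^1(\R),\qquad J(u_0)\le4J_*-\beta,\qquad\|u_0-\chi_L\|_{L^1}\le M_0 .
\end{equation}
Set $g_0:=u_0-\chi_L$ and $\nu_L(\xi):=\frac\kappa{2\delta}g_0(\xi/\delta)$. Since $\|\nu_L\|_{L^1}\le\kappa M_0/2$, every sequence of such data with $L\to\infty$ has a subsequence along which $\nu_L$ converges weak-$*$ in $C_0(\R)'$ to a finite signed measure.

\begin{thm}\label{t:large}
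Consider a sequence of solutions of the Cahn-Hilliard equation on the line with data \eqref{e:data}, for which $L\to\infty$ and $\nu_L\rightharpoonup\nu$. Let $\tau_*$ be the blow-up time of the solution of
\begin{equation}\label{e:abel1}
\theta(\tau)=-\int_\R\mathrm{erfc}\Bigl(\frac{|\xi|}{2\sqrt\tau}\Bigr)d\nu(\xi)+\frac2{\sqrt\pi}\int_0^\tau\frac{e^{\theta(\tau')}}{\sqrt{\tau-\tau'}}\,d\tau' .
\end{equation}
For each $\tau_1<\tau_*$ there is a constant $C$ such that, for large $L$ and $C\le t\le\tau_1/(\alpha\delta^2)$, we have $u=\Phi(\vp)+w\in\cU$ and
\begin{equation}\label{e:relax}
\|w\|_{H^1}^2\le Ct^{-1/2},\qquad|\ell-L|\le C,\qquad|y|\le Ct^{1/4}.
\end{equation}
Moreover $\kappa(L-\ell)\to\theta(\tau)$ locally uniformly for $\tau\in(0,\tau_*)$, and
$$\lim_{L\to\infty}e^{-2\kappa L}\,\Tlife=\frac{4\tau_*}{(\kappa A)^4}.$$
For large $L$ the solution converges uniformly to $-1$ as $t\to\infty$.
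\end{thm}

\begin{remark}
By \eqref{e:blow} and compactness, $e^{-2\kappa L}\Tlife$ lies between two positive constants for all data \eqref{e:data} with $L$ large. If $\int g_0=0$ and $\int|g_0|\min\{1,\delta|x|\}\,dx\to0$, then $\nu=0$ and we recover \eqref{e:intro}, for which $\pi/(16e^2)\le\tau_*\le\pi/4$. A disturbance at a distance of order $e^{\kappa L}$ enters the law at leading order. We do not claim that the bound on the center $y$ is sharp. On the shorter time range of \cite{BSW} the center is known to stay bounded.
\end{remark}

The initial excess energy is of order one, far above $\delta$, so Theorem~\ref{t:main} does not apply at first. The next lemma carries the solution into its range. We write $u=u_0+U_x$, where $U:=\int_0^t\mu_x\,dt'$ satisfies $\|U\|\le\int_0^tD^{1/2}\le Ct^{1/2}$.

\begin{lem}\label{l:relax}
There are $C,c_0>0$, depending only on $W,\beta,M_0$, such that for large $L$ and $C\le t\le c_0\delta^{-2}$, the solution with data \eqref{e:data} lies in $\cU$ and satisfies \eqref{e:relax} and $\|U\|\le Ct^{1/4}$.
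\end{lem}

The proof couples an $\dot H^{-1}$ distance to the energy and the dissipation, as in \cite{OW}. Our data need not be at finite $\dot H^{-1}$ distance from a droplet, so we first subtract a smoothing of the disturbance at the diffusion length. We also measure the distance modulo the tangent plane, so that the drift of the center does not enter.

\begin{proof}
We denote the front positions by $x_\pm=y\pm\ell/2$ and set $\phi_\pm:=\phi(\cdot-x_\pm)$. Thus $\Phi+1=\phi_--\phi_+$.

\emph{Step 1: entry into $\cU$.} Let $\eta$ be small. Since $\int D\,dt\le4J_*$ and $\int dt/t$ diverges, there is a time $t_0\in[1/\eta,C_\eta]$ with $t_0D(t_0)\le\eta$. In this step we work at $t_0$, and constants are independent of $\eta$. By Lemma~\ref{l:tube}(iii), either $u\in\cU$ or $u$ is uniformly close to $-1$. In the first case let $I=[x_-,x_+]$. In the second let $I=\emptyset$, $\Phi=-1$, and $w=u+1$. In both cases $\|w\|\le C$ by the energy bound, and $\Phi-\chi_L=g_0+U_x-w$.

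Test this identity with $\zeta=(1-|x-x_0|/r)_+$, where $r=t_0^{1/2}$. We get
$$\Bigl|\int_I\zeta-\int_{-L/2}^{L/2}\zeta\Bigr|\le C\bigl(1+\|U\|\|\zeta'\|+\|\zeta\|\bigr)\le Cr^{1/2},\qquad\text{while}\quad\int\zeta=r .$$
Take $L\ge8r$. For small $\eta$ the choices $x_0=\pm L/4$ show that $I$ is not empty and contains $0$. The choices $x_0=\pm L/2$ then give $\min\{|x_\pm\mp L/2|,r\}\le Cr^{1/2}$, so that $|x_\pm\mp L/2|\le Ct_0^{1/4}$. Consequently
\begin{equation}\label{e:w0}
w(t_0)=g+U_x(t_0),\qquad g:=g_0+\chi_L-\Phi(\vp(t_0)),\qquad\|g\|_{L^1}\le Ct_0^{1/4}.
\end{equation}
Lemma~\ref{l:tube}(i) gives $\|\mu\|_\infty\le CD^{1/4}$, and hence
$$\ip{\mu,w}\le\|\mu\|_\infty\|g\|_{L^1}+D^{1/2}\|U\|\le C\eta^{1/4}.$$
By \eqref{e:T2} and \eqref{e:T1}, $\cE(t_0)\le C\eta^{1/4}$ for large $L$. We fix $\eta$ so small that \eqref{e:T1} keeps $\|w\|_\infty\le\eta_0/2$ for $t\geq t_0$, and thus keeps $u$ in $\cU$, as long as $\ell\ge L/2$. From here on constants may depend on $\eta$. With $\ell^0:=\ell(t_0)$ we have $t_0+\|g\|_{L^1}+|\ell^0-L|+|y(t_0)|\le C$.

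\emph{Step 2: the distance.} Let $N_0$ be a constant to be chosen, and let $c_0:=e^{-4\kappa N_0}$. Suppose that $t_0\le t_*\le c_0\delta^{-2}$ and that $|\ell-\ell^0|\le N_0$ on $[t_0,t_*]$. In Steps 2 and 3 all constants are independent of $N_0$ and $t_*$. With $R:=t_*^{1/2}$ we have on $[t_0,t_*]$
\begin{equation}\label{e:rho}
\rho\,(1+|\ell-\ell^0|)\le C\delta e^{2\kappa N_0}\le C/R .
\end{equation}
Let $g_R$ be the convolution of $g$ with a Gaussian of unit mass and width $R$. The Fourier transform of $g$ is bounded, so
\begin{equation}\label{e:gR}
\|g_R\|_{H^1}^2\le C/R,\qquad\|g-g_R\|_{\dot H^{-1}}^2\le CR .
\end{equation}
For numbers $a_\pm$ with $a_+-a_-=\ell-\ell^0$, set
$$v:=w-g_R,\qquad z:=v-a_-\phi_-'+a_+\phi_+' .$$
By \eqref{e:w0}, $z$ is the sum of $g-g_R$, of $U_x(t)$, and of an exponentially decaying function with zero integral. Hence $z=Z_x$ with $Z\in H^1$. Adding the same number to $a_+$ and $a_-$ changes $Z$ by a multiple of $\Phi+1$. We fix $a_\pm(t)$ by requiring $\ip{Z,\Phi+1}=0$, and define
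$$h:=\|Z\|^2,\qquad N:=|a_-|+|a_+|+\|Z\|_\infty .$$
This choice minimizes $h$, so $h(t_0)\le CR$ by \eqref{e:gR}. We claim that
\begin{equation}\label{e:N}
N^2\le C\bigl(h^{1/2}\|v\|+\|v\|^2\bigr).
\end{equation}

To prove this let $Z_0:=Z-a_-(1-\phi_-)-a_+(1+\phi_+)$. Then $\partial_xZ_0=v$, so $|Z_0(x)-Z_0(x')|\le\|v\||x-x'|^{1/2}$. Let $\Sigma$ equal $2a_-$, $0$, and $2a_+$ on the three intervals into which $x_\pm$ divide the line. Then $\|Z-Z_0-\Sigma\|_{L^1}\le CN$. Let $r\ge1$. Averaging over a segment of length $r$ that contains $x$ and lies in one of the three intervals gives
$$|Z_0(x)+\Sigma(x)|\le C\Theta,\qquad\Theta:=h^{1/2}r^{-1/2}+\|v\|r^{1/2}+N(r^{-1}+\ell^{-1}).$$
No such segment exists if $x\in(x_-,x_+)$ and $\ell<r$. In that case we average against the probability density $(\Phi+1)/(2\ell)$. The average of $Z$ is zero, that of $|Z-Z_0|$ is at most $CN/\ell$, and that of $|Z_0-Z_0(x)|$ is at most $C\|v\|\ell^{1/2}$. So the same bound holds. Since $Z_0$ is continuous, the jumps $2|a_\pm|$ of $\Sigma$ are at most $C\Theta$, and then $N\le C\Theta$. For $r$ above a constant $r_0$ and $L$ large, the last term of $\Theta$ can be absorbed. Optimizing over $r\ge r_0$ gives \eqref{e:N}.

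\emph{Step 3: the differential inequality.} Let a dot denote $d/dt$. Since $\dot x_+-\dot a_+=\dot x_--\dot a_-$, we have
$$Z_t=\mu_x+(\dot x_--\dot a_-)(\Phi+1)+a_-\dot x_-\phi_-'-a_+\dot x_+\phi_+' .$$
The second term is orthogonal to $Z$, and $|\dot x_\pm|\le CD^{1/2}$. Hence $\frac12\dot h\le-\ip{\mu,z}+CN^2D^{1/2}$. By \eqref{e:T3},
$$\ip{\mu,z}=\ip{\mu,w}-\ip{\mu,g_R}+(\ell-\ell^0)E'(\ell)+O\bigl(N\rho^{3/2}+N\|\mu\|_\infty^2\bigr).$$
By \eqref{e:T2}, \eqref{e:rho} and \eqref{e:gR}, the sum of the first three terms is at least $c\|w\|_{H^1}^2-C/R$. Since $\|v\|\le C$, \eqref{e:N} gives $N^2\le C(h+1)^{1/2}\|v\|\le C(h+1)^{1/2}$. With Lemma~\ref{l:tube}(i) we obtain
\begin{align*}
N^2D^{1/2}+N\|\mu\|_\infty^2&\le C\bigl(\|w\|_{H^1}+R^{-1/2}\bigr)\bigl((h+1)D\bigr)^{1/2}+C(h+1)D,\\
N\rho^{3/2}&\le C(h+1)\rho^3+C\rho .
\end{align*}
Young's inequality now yields
$$\dot h+c\|w\|_{H^1}^2\le C(D+\rho^3)(h+1)+C/R .$$
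The integral of $D+\rho^3$ over $[t_0,t_*]$ is bounded, by the energy identity and \eqref{e:rho}. Gronwall's inequality gives
$$h(t_*)+\int_{t_0}^{t_*}\|w\|_{H^1}^2\,dt\le CR .$$
As $\cE$ is non-increasing and $\cE\le C\|w\|_{H^1}^2$, we deduce $\cE(t_*)\le C/R$. (For $t_*\le2t_0$ this is trivial.) Then \eqref{e:T1} and \eqref{e:rho} give $\|w(t_*)\|_{H^1}^2\le C/R$. Finally \eqref{e:N} gives $|\ell(t_*)-\ell^0|\le N(t_*)\le C_1$, with $C_1$ independent of $N_0$.

\emph{Step 4: conclusion.} Take $N_0=C_1+1$. By continuity the hypothesis of Step 2 holds up to $t_*=c_0\delta^{-2}$. This proves the first two bounds of \eqref{e:relax}, and also $|\cE|\le Ct^{-1/2}$. Hence $\int_{t/2}^tD\le Ct^{-1/2}$ for $t\geq2t_0$. Summing over dyadic intervals gives $\int_0^tD^{1/2}\le Ct^{1/4}$, which bounds $\|U\|$ and $|y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Let $\eps=\delta^\gamma$ as before, and let $\tau_0:=\eps^{2/3}$. For large $L$ this slow time lies in the range of Lemma~\ref{l:relax}. Set $m_L:=k(\tau_0,\cdot)*\nu_L$. Then $m_L$ is bounded in $L^1$, $m_L\rightharpoonup\nu$, and as in \eqref{e:gR},
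\begin{equation}\label{e:mL}
\|m_L\|_{L^2}^2\le C\tau_0^{-1/2},\qquad\|m_L-\nu_L\|_{H^{-1}}^2\le C\tau_0^{1/2}.
\end{equation}
The forcings \eqref{e:erfc} of the $m_L$ are uniformly bounded, and they converge locally uniformly on $(0,\infty)$ to the forcing in \eqref{e:abel1}. By Lemma~\ref{l:abel} the corresponding solutions $\theta_L$ are uniformly bounded on $[0,\tau_1]$ for large $L$, and they converge to $\theta$ locally uniformly on $(0,\tau_1]$.

In \eqref{e:P}, choose $Q$ to exceed by one both the bound on $|\theta_L|$ and the bound on $|q|$ from Lemma~\ref{l:relax}. Let $(\bar q,\bw)$ solve the memory system with $\bar q(0)=0$ and $\bw(0)=\frac{2\delta}\kappa m_L(\delta\,\cdot)$. By uniqueness for the Abel equation, $\bar q=\theta_L$ on $[0,\tau_1]$.

We apply Theorem~\ref{t:main} from the initial time $\tau_0$. By Lemma~\ref{l:relax}, \eqref{e:memE} and \eqref{e:mL} we may take $M=C\tau_0^{-1/2}$, and then $M\delta\to0$. By (\textbf{M2}) and \eqref{e:holder}, both $\Phi+1-\Phi_*-Bq$ and $\chi_L+1-\Phi_*$ are $O(\eps\sqrt\delta)$ in $X_-$. Up to errors of this size, at the time $\tau_0$,
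$$w-\bw+B(q-\bar q)=\bigl(g_0-\bw(0)\bigr)+U_x+\alpha\int_0^{\tau_0}\cG\bw\,d\tau .$$
Each of the three terms has squared $X_-$ norm at most $C\delta\tau_0^{1/2}$. For the first this follows from \eqref{e:dual} and \eqref{e:mL}. For the second it follows from $\|U_x\|_-^2\le\alpha\delta^2\|U\|^2$ and Lemma~\ref{l:relax}. For the third it follows from \eqref{e:memE} and the Cauchy-Schwarz inequality. Thus \eqref{e:stab} gives
\begin{equation}\label{e:final}
\Delta_-(\tau)+\int_{\tau_0}^\tau\Delta_X\le C\bigl(\tau_0^{1/2}+\eps/\tau_0\bigr)\le C\eps^{1/3}
\end{equation}
for $\tau\le\tau_1$, as long as $\vp\in\cP$.

Fix any $0<\tau_2<\min\{\alpha c_0,\tau_1\}$. By Lemma~\ref{l:relax}, $\vp$ is interior to $\cP$ on $[\tau_0,\tau_2]$, and $\|w\|_{H^1}^2\le C(\tau_2)\delta$ on $[\tau_2/2,\tau_2]$. By \eqref{e:final} there is a time in the latter interval at which also $\|\bw\|^2\le C(\tau_2)\delta$. Applying \eqref{e:trap} from that time, we find for $\tau\ge\tau_2$ that $\Delta_X\le C(\tau_2)$, and that $\|w\|_{H^1}^2$ and the energy dissipated after $\tau_2$ are at most $C(\tau_2)\delta$. Now \eqref{e:qerr} gives $|q-\theta_L|\le C(\tau_2)\eps^{1/12}$, and Lemma~\ref{l:ansatz}(ii) gives $|y|\le C(\tau_2)\delta^{-1/2}$. Hence $\vp$ does not reach $\partial\cP$ before $\tau_1$. This proves \eqref{e:relax} and the convergence of $q$ to $\theta$.

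The proof of Theorem~\ref{t:life} uses only this convergence and the bound $\cE\le M_1\delta$ at $\tau_*/2$, so it applies unchanged. Since $\alpha\delta^2=\frac14(\kappa A)^4e^{-2\kappa L}$, it gives the remaining claims.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:ansatz}]
(i) The operator $\cL_\phi:=-\partial_x^2+W''(\phi)$ has essential spectrum $[\alpha,\infty)$ and the positive null function $\phi'$. Hence $\ip{\cL_\phi v,v}+\ip{v,\phi'}^2\ge c\|v\|_{H^1}^2$. Choose cutoffs with $\sum\psi_i^2=1$ and $|\psi_i'|\le C/\ell_0$, where $\psi_i=1$ within $\ell_0/3$ of the $i$th front and is supported between the neighboring fronts. Then
$$\ip{\cL v,v}=\sum_i\ip{\cL\psi_iv,\psi_iv}-\sum_i\|\psi_i'v\|^2 .$$
On the support of $\psi_i$, $W''(\Phi)$ differs from the corresponding translate of $W''(\phi)$ by $O(e^{-\kappa\ell_0/3})$. The translates of $\phi'$ to the $2n$ fronts span $\cT_\vp$, and multiplying the $i$th of them by $\psi_i$ changes it by the same order. Summing the single-front inequalities gives (i) for large $\ell_0$.

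(ii) The Gram matrix of the $\partial_{p_i}\Phi$ is uniformly invertible, and the $\vp$-derivatives of $\Phi$ are bounded in $L^1\cap L^\infty$. The implicit function theorem gives $\vp$. Differentiating the orthogonality conditions gives
$$\sum_j\bigl(\ip{\partial_{p_i}\Phi,\partial_{p_j}\Phi}-\ip{w,\partial_{p_i}\partial_{p_j}\Phi}\bigr)\frac{dp_j}{dt}=\ip{u_t,\partial_{p_i}\Phi}=O(D^{1/2}).$$

(iii) Take $y=0$, $\phi_\pm=\phi(\cdot\mp\ell/2)$, $g_1:=1-\phi_-$, and $g_2:=1+\phi_+$. Since $W'$ is odd,
$$\cR=W'(1-g_1-g_2)-W'(1-g_1)-W'(1-g_2).$$
We have $|\partial_{p_i}g_j|\le Cg_j$ and $\cL\partial_{p_i}\Phi=\partial_{p_i}\cR$. Therefore
$$|\cR|+|\cL\partial_{p_i}\Phi|\le Cg_1g_2\le C\rho\,e^{-\kappa(|x|-\ell/2)_+},$$
which gives the bounds on the norms. The functions $\cR$ and $\partial_\ell\Phi=\frac12(\phi_-'+\phi_+')$ are even, and $\Phi_x(0)=0$. Hence
$$E'(\ell)=\int_{-\infty}^0\cR\,(\Phi_x+2\phi_+')\,dx=W(\Phi(0))+O(\rho^{3/2}).$$
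Since $\Phi(0)=1-2A\rho^{1/2}+O(\rho)$, this is the formula for $E'$. Integrating it from $\ell=\infty$, where $E=2J_*$, gives the formula for $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tube}]
(i) Splitting the Fourier integral at a frequency $r\le1$ gives $\|\mu\|_\infty^2\le C(r\|\mu\|_{H^{-1}}^2+r^{1-2s}D)$, and we optimize in $r$. If $J(u)\le4J_*$, then $u$ is bounded, so $W'(u)^2\le CW(u)$. Hence $\|\mu\|_{H^{-1}}\le\|u_x\|+\|W'(u)\|\le C$.

(ii) We have $\mu=\cR+\cL w+O(w^2)$ pointwise, and
$$J(u)=E(\ell)+\ip{\cR,w}+\tfrac12\ip{\cL w,w}+O(\|w\|_\infty\|w\|^2).$$
With Lemma~\ref{l:ansatz} these give \eqref{e:T1}, \eqref{e:T2}, and the first bound of \eqref{e:T3}.

We next show that $\|w\|_\infty\le C\|\cL w\|_\infty$ for $w\perp\cT_\vp$ and $\ell_0$ large. Otherwise there are $\ell_j\to\infty$ and $w_j\perp\cT_{\vp_j}$ with $\|w_j\|_\infty=1$ and $\|\cL w_j\|_\infty\to0$. Translate a maximum point of $|w_j|$ to the origin and pass to a $C^1_{\rm loc}$ limit, which is bounded and not zero. If a front stays at bounded distance, the limit solves a translate of $\cL_\phi w=0$ and is orthogonal to the same translate of $\phi'$. If not, it solves $w''=\alpha w$. In both cases it must vanish, a contradiction.

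It follows that $\|w\|_\infty\le C(\|\mu\|_\infty+\rho)$ for small $\eta_0$. The first bound of \eqref{e:T3} then gives
$$c\rho\le E'(\ell)\le C\|\mu\|_\infty+C\rho^{3/2}+C\eta_0\rho,$$
which proves the second bound of \eqref{e:T3}. By \eqref{e:T1} and \eqref{e:T2}, $\|\mu\|_{H^{-1}}^2\le C(\cE_++\rho)$. Part (i) therefore yields $\rho^2\le C\bigl((\cE_++\rho)^{1-\sigma}D^\sigma+D\bigr)$. If the first term dominates, this is \eqref{e:T4}. If the second dominates, then $D\ge c\rho^2\ge c\rho^{1+2s}$, which also implies \eqref{e:T4}.

(iii) Let $u_j$ be a sequence with $J(u_j)\le4J_*-\beta$ and $D\to0$. By (i), $\mu_j\to0$ uniformly, and $u_j$ is bounded in $C^2$. So any sequence of translates of the $u_j$ has a subsequence converging in $C^1_{\rm loc}$ to a bounded finite-energy solution of $u''=W'(u)$. Such a solution is $\pm1$ or a translate of $\pm\phi$. Hence for large $j$ the zeros of $u_j$ are simple, their mutual distances tend to infinity, and each carries energy at least $J_*-o(1)$. Their number is even, so it is zero or two. Let $\Psi_j$ be $-1$ in the first case, and the ansatz with fronts at the two zeros in the second. Translating to a maximum point of $|u_j-\Psi_j|$ and using the same classification shows that $\|u_j-\Psi_j\|_\infty\to0$. Lemma~\ref{l:ansatz}(ii) completes the proof.
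\end{proof}

\end{document}
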